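# Nested linear Artin approximation for echelons with regular singular generators

Claude

*Autonomous unpublished manuscript*

*Abstract:* We prove nested linear Artin approximation, with an arbitrary convergent right hand side, for every finitary echelon whose generators of smallest scope are of Nilsson class and whose other generators are algebraic. The first class cannot be enlarged by any D-finite series, and the second not by any convergent series. We also determine exactly which echelons of Gabrielov's type are counterexamples.

## Introduction

Grothendieck asked whether convergent power series which satisfy a formal relation also satisfy a convergent one. Gabrielov's counterexample [Gb1] shows in addition that a linear equation with convergent coefficients, whose unknowns depend on nested sets of variables, may have a formal solution but no convergent one.

Positive results are known for algebraic equations. Popescu proved nested approximation for them [Po], and the linear case has more elementary proofs by Bierstone and Milman [BM] (one nest) and by Castro-Jiménez, Popescu and Rond [CPR]. For convergent data, the equation $a\circ\varphi=e$ is settled by Gabrielov's rank condition [Gb2, EH, Iz1, BCR]. Other analytic results require that approximate solutions always extend, as in Grauert's theorem, or impose finiteness conditions on a map; see [Ro, Ke].

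Alonso, Castro-Jiménez, Hauser and Koutschan [ACHK] introduced standard bases of *echelons* and traced Gabrielov's example to the growth of coefficients in such a basis. They proposed that $e^z$ can be replaced in the example by any series whose coefficients decay as fast as $1/k!$. They also pointed to Eisenstein's theorem on denominators as a possible reason why algebraic series behave better.

In this note we locate the dividing line. Theorem 1 extends analytic linear nested approximation from algebraic series to solutions of differential systems with regular singularities, admitted as generators of smallest scope. The number of variables and of nests is arbitrary. To our knowledge, no such result was known for a class of transcendental generators. Theorem 4 shows that both hypotheses of Theorem 1 are sharp.

Theorems 2 and 3 treat the family of examples proposed in [ACHK], in any number of variables, and give a necessary and sufficient condition for failure. For D-finite generators it is the existence of a single-valued relation with essential singularities. Proposition 3 expresses the condition in terms of standard bases.

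Several ideas are borrowed. Propagating convergence along an exceptional divisor is Gabrielov's strategy [Gb2, BCR], and the case of trivial monodromy of our Lemma is contained in a theorem of Izumi [Iz2]. The use of jets on fibre products together with Chevalley's lemma comes from [BM]. The link between fast rational approximation and single-valuedness is due to Gonchar [Go].

## Closed echelons

Write $R_t=\mathbb C\{x_1,\dots,x_t\}$ and $\widehat R_t=\mathbb C[[x_1,\dots,x_t]]$, and let $\mathfrak m$ denote the maximal ideal. Following [ACHK], vectors $f_1,\dots,f_k\in R_n^r$ with *scopes* $0\le s_i\le n$ generate the *finitary echelons*
$$I=\sum_i R_{s_i}\cdot f_i,\qquad \widehat I=\sum_i \widehat R_{s_i}\cdot f_i .$$
We call $I$ *closed* if $I=\widehat I\cap R_n^r$. Gabrielov's example, in the form given in [ACHK], says that
$$\mathbb C\{x,y\}\cdot 1+\mathbb C\{x,y\}\cdot x(e^z-1)+\mathbb C\{x,y,z\}\cdot (yz-x)$$
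is not closed.

We shall often use the *two-constants inequality*, which follows from Hadamard's three circles theorem along a chain of balls. Let $M$ be a connected complex manifold, $K_0\subset M$ a closed ball and $K\subset M$ compact. Then there are a compact $K'\subset M$ and $0<\mu<1$ such that every holomorphic function $\phi$ on $M$ satisfies
$$\sup_K|\phi|\le \big(\sup_{K_0}|\phi|\big)^{\mu}\,\big(\sup_{K'}|\phi|\big)^{1-\mu}.\tag{$*$}$$

## Nilsson series

Let $X$ be a smooth irreducible complex algebraic variety. We write $\mathcal O$ for its sheaf of holomorphic functions. A germ $g\in\mathcal O_{X,p}$ has *finite determination* if it continues along all paths in some dense Zariski open set $X^\circ$, and its branches at a point span a finite dimensional space. The point $p$ need not lie in $X^\circ$. D-finite series have finite determination.

Such a germ is *Nilsson* if its branches have moderate growth along the boundary of a normal crossings compactification of $X^\circ$. Equivalently, it is D-finite with regular singularities [De]. Examples are algebraic series, $\log(1+z)$, $(1+z)^\alpha$ for $\alpha\in\mathbb C$, polylogarithms and the hypergeometric series ${}_{q+1}F_q$. We use the following standard facts.

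**(N1)** Nilsson germs form a ring, stable under algebraic derivations. The property can be tested on any analytic continuation. Branches of $u^\alpha$ and $\log u$, for $u$ a rational function, are Nilsson.

**(N2)** If $\psi:(Z,z)\to(X,p)$ is a morphism of smooth varieties and $g$ is Nilsson, then so is $g\circ\psi$, even if $\psi(Z)$ misses $X^\circ$. Indeed, a germ is Nilsson if and only if the algebraic $\mathcal D$-module it generates is regular holonomic. This property passes to inverse images and subquotients [HTT, Ch. 6]. Algebraic germs are also stable under derivations and such substitutions.

We next recall Deligne's extension [De, II.5]. Let $D$ be a simple normal crossings divisor in a complex manifold $U$, let $W$ be a local system on $U\setminus D$, and fix an integer $\kappa$. A *chart* is a small polydisc $\Delta$ with centred coordinates $u$ in which $D=\{u_1\cdots u_c=0\}$.

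Let $W_\Delta$ be the space of multivalued sections of $W$ on $\Delta\setminus D$. Its commuting monodromies can be written uniquely as $M_j=\exp(2\pi i\,\Gamma_j)$, where the eigenvalues of $\Gamma_j$ have real part in $[-\kappa,-\kappa+1)$. Put $u^{-\Gamma}=\prod_j u_j^{-\Gamma_j}$. For a section $\xi$ of $W^*\otimes\mathcal O$ on $\Delta\setminus D$, the functions
$$\xi[w]=\langle \xi,u^{-\Gamma}w\rangle,\qquad w\in W_\Delta,$$
are single-valued. We call them the *coordinates* of $\xi$.

The sections whose coordinates are holomorphic on $\Delta$ define a vector bundle $\mathcal E_W$ on $U$, independent of the charts. A local subsystem $V\subset W$ gives a restriction map $\mathcal E_W\to\mathcal E_V$. If $w$ is single-valued, then $\xi[w]=(u_1\cdots u_c)^\kappa\langle\xi,w\rangle$.

**(N3)** Let $U$ be open in $X$, and let $\gamma=(\gamma_i)$ be a vector of Nilsson germs with singularities in an algebraic simple normal crossings divisor $D$. Let $W$ be spanned by the branches of $\gamma$ on $U\setminus D$. For large $\kappa$, the linear forms $\mathrm{pr}_i:w\mapsto w_i$ are sections of $\mathcal E_W$. In charts given by rational functions their coordinates are Nilsson, and they are algebraic if $\gamma_i$ is.

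The first assertion is moderate growth, and the second follows from (N1). For the third, $\mathrm{pr}_i$ factors through the span of the branches of $\gamma_i$. There the $M_j$ have finite order, so $u^{-\Gamma}$ has algebraic entries.

## The approximation theorem

**Theorem 1.** (Approximation theorem for echelons) *Let $f_1,\dots,f_k\in R_n^r$ have scopes $s_1,\dots,s_k$, and put $s=\min s_i$. Assume that the entries of $f_i$ are Nilsson series if $s_i=s$, and algebraic series if $s_i>s$. Let $e\in R_n^r$ be any convergent vector with a presentation*
$$e=\sum_i\widehat a_if_i,\qquad \widehat a_i\in\widehat R_{s_i}.$$
*Then for every $c$ there is a presentation $e=\sum_i a_if_i$ with $a_i\in R_{s_i}$ and $a_i\equiv\widehat a_i \bmod \mathfrak m^c$. In particular, the echelon generated by the $f_i$ is closed.*

*Remarks.* (a) The Nilsson generators may depend on all $n$ variables.

(b) For $e=0$, the theorem says that convergent relations respecting the scopes are dense in the formal ones.

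(c) The theorem applies to $\log(1+z)$, for which Eisenstein's bound on denominators fails. No arithmetic property of the coefficients is involved.

The proof has three parts. A lemma spreads convergence over a compact divisor, Proposition 1 deduces the case of one scope, and Proposition 2 eliminates the generators of largest scope.

By a *subsystem near* a compact set $K$ we mean a local subsystem of $W$ on $T\setminus D$, for some neighbourhood $T$ of $K$. A subsystem near the centre of a chart is a monodromy invariant subspace of $W_\Delta$. Subsystems near the points of $K$ which agree locally along $K$ glue to a subsystem near $K$, as do sections of any sheaf.

**Lemma.** (Propagation of convergence) *Let $E$ be a compact connected union of components of $D$, let $p\in E$, and let $\gamma$ be a single-valued section of $W$ near $p$. Assume that no proper subsystem near $E$ contains $\gamma$. Let $\widehat\xi$ be a section of the formal completion of $\mathcal E_W$ along $E$. If $\widehat\xi[\gamma]$ converges at $p$, then $\widehat\xi$ is the expansion of a holomorphic section near $E$.*

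*Proof.* For $q\in E$, let $W^q$ be the largest subsystem near $q$ on which the restriction of $\widehat\xi$ converges at $q$. We show that along each component $C$ of $E$ the $W^q$ come from one subsystem near $C$.

Choose $q_0\in C$ with $W^{q_0}$ of maximal rank. For a connected neighbourhood $T$ of $C$, the continuations of $W^{q_0}$ in $T\setminus D$ span a local system. Its rank stabilizes as $T$ shrinks. This gives the smallest subsystem $V$ near $C$ which contains $W^{q_0}$. Let $\widehat\eta$ be the restriction of $\widehat\xi$ to $V$.

In a chart with $C=\{u_1=0\}$, each coordinate of $\widehat\eta$ is a series $\phi=\sum_k\phi_ku_1^k$ with $\phi_k$ holomorphic on $C\cap\Delta$. Fix finitely many such charts $\Delta_i$, bases of the spaces $V_{\Delta_i}$, and compact sets $K_i\subset C\cap\Delta_i$ whose interiors cover $C$. Let $\Phi_k$ be the maximum of $1$ and of all $\sup_{K_i}|\phi_j|$ with $j\le k$, taken over these finitely many coordinates.

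Say that a series $\phi$ has *type* $\theta\in[0,1]$ at $q\in C$ if, for some $A$ and on some neighbourhood of $q$,
$$|\phi_k|\le A^{k+1}\Phi_k^{\theta}\qquad\text{for all }k.$$
Call it *small* at $q$ if it has some type $\theta<1$ there. The sequence $\Phi_k$ is nondecreasing. Cauchy's estimates for the truncations of $\phi$ therefore show that types are preserved by coordinate changes and by linear combinations with holomorphic coefficients. So all coordinates of $\widehat\eta$, in all charts, have type $1$ everywhere. By $(*)$, smallness then propagates along paths in $C$, with $\theta$ replaced by $1-\mu(1-\theta)$.

Let $S^q\subset V$ be the largest subsystem near $q$ on which all coordinates of $\widehat\eta$ are small at $q$. We claim that $S^{q'}=S^q$ whenever $q'\in C$ lies in a chart $\Delta$ centred at $q$. Put $J=\{j\le c: u_j(q')\ne0\}$. The coordinates of $\widehat\eta$ in the translated chart at $q'$ are
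$$\widehat\eta\Big[\prod_{j\in J}u_j^{\Gamma_j}\,w\Big].$$
Continuation inside $C$ around $u_j=0$, for $j\in J$, replaces $w$ by $M_jw$ and preserves smallness. Since the monodromies commute, $S^{q'}$ is invariant under all of $M_1,\dots,M_c$. On any subspace with this invariance, the two systems of coordinates differ by a matrix which is holomorphic and invertible near $q'$. Moreover, the coordinates in $\Delta$ are small at $q'$ if and only if they are small at $q$. This proves the claim.

The $S^q$ thus form a subsystem near $C$. It contains $W^{q_0}$, since convergent series have type $0$. Hence it equals $V$. By compactness there are $A$ and $\theta<1$ with
$$\Phi_k\le A^{k+1}\Phi_k^\theta\qquad\text{for all }k.$$
So $\Phi_k$ grows at most exponentially, and $\widehat\eta$ converges at every point of $C$. Therefore $V\subset W^q$ for all $q\in C$, and equality holds by the choice of $q_0$.

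It follows that the $W^q$ glue to a subsystem near $E$. It contains $\gamma$, so it is $W$. Thus $\widehat\xi$ converges at every point of $E$. The local sums glue, by the identity theorem on the components of $E$. ∎

For the induction we need more general targets than $R_n^r$. An *ambient module of level $t$* is a finite direct sum $\Omega$ of modules
$$\mathcal O_{X,p}\otimes_{\mathbb C}\Lambda,\qquad \Lambda=\mathbb C[\varepsilon_1,\dots,\varepsilon_t]/(\varepsilon_1^l,\dots,\varepsilon_t^l).$$
Here $\pi:(X,p)\to(\mathbb C^t,0)$ is a morphism from a smooth irreducible variety, and $a\in R_t$ acts as multiplication by $a(\pi+\varepsilon)$. The data $X,p,\pi,l$ may vary with the summand.

Replacing $\mathcal O_{X,p}$ by its completion gives an $\widehat R_t$-module $\widehat\Omega$. An element of $\Omega$ is *Nilsson*, or *algebraic*, if all its coefficients in $\mathcal O_{X,p}$ are. Expanding in powers of $\varepsilon_t$ shows that $\Omega$ is also an ambient module of level $t-1$.

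Given Nilsson elements $g_1,\dots,g_m\in\Omega$, we make the following construction in each summand. Let $\gamma$ be the vector of all coefficients of the $g_j$ in that summand. Take $X$ affine, close the graph of $\pi$ in $\mathbb P^N\times\mathbb C^t$, resolve singularities, and choose a point above $p$. This embeds $\Omega$ in a new ambient module and preserves Nilsson and algebraic elements. It suffices to prove the two propositions below in the new module.

We may thus assume that $\pi$ is proper, that $\gamma$ has its singularities in a simple normal crossings divisor $D$, and that $\pi^{-1}(0)$ is either $X$ or a union of components of $D$.

Let $E$ be the connected component of $\pi^{-1}(0)$ through $p$. For a ball $B$ around $0$, let $U$ be the component of $\pi^{-1}(B)$ containing $E$. These sets $U$ form a basis of neighbourhoods of $E$. Let $W$ be spanned by the branches of $\gamma$ on $U\setminus D$. Take $B$ so small that $U\cap\pi^{-1}(0)=E$ and the rank of $W$ is minimal. Then no proper subsystem near $E$ contains $\gamma$.

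By (N3), each $g_j$ defines a section $G_j$ of $\mathcal E_W\otimes\Lambda$ with $\langle G_j,\gamma\rangle=g_j$. From now on, $U$ denotes the disjoint union of these sets over all summands, and fibres of $\pi$ are taken in $U$.

Let $\mathcal H$ be the direct image of $\mathcal E_W\otimes\Lambda$ under the proper map $\pi+\varepsilon:(U,\mathcal O\otimes\Lambda)\to B$. By Grauert's finiteness and comparison theorems [BS, Ch. III], $\mathcal H$ is coherent and
$$\widehat{\mathcal H}_y=\varprojlim_k\, H^0\big(\pi^{-1}(y),\,(\mathcal E_W\otimes\Lambda)/\mathfrak m_y^k\big),\qquad y\in B.\tag{1}$$
A section near $E$ which vanishes on $\gamma$ vanishes on all its continuations, and hence is zero. So the $G_j\in\mathcal H_0$ and the $g_j\in\Omega$ have the same module of relations $\mathrm{Rel}(g)\subset R_t^m$.

**Proposition 1.** (One scope) *Let $g_1,\dots,g_m\in\Omega$ be Nilsson, and let $\widehat a\in\widehat R_t^m$ satisfy $\sum\widehat a_jg_j\in\Omega$. Then $\widehat a\in R_t^m+\widehat R_t\cdot\mathrm{Rel}(g)$.*

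*Proof.* Put $\widehat\xi=\sum\widehat a_jG_j\in\widehat{\mathcal H}_0$. The powers of the ideals $(\pi+\varepsilon)$ and $(\pi)$ are cofinal. So the coefficients of $\widehat\xi$ with respect to $\varepsilon$ are formal sections of $\mathcal E_W$ along $E$. At $p$, the series
$$\widehat\xi[\gamma]=(u_1\cdots u_c)^\kappa\sum\widehat a_jg_j$$
converges. By the Lemma, these formal sections are holomorphic near $E$. (If $E=X$, this holds trivially.) Hence $\widehat\xi\in\mathcal H_0$ by (1).

Now $\mathcal H_0$ is a finite $R_t$-module and $\widehat R_t$ is faithfully flat over $R_t$. Therefore $\widehat\xi=\sum a_jG_j$ for some $a\in R_t^m$, and $\widehat a-a\in\widehat R_t\cdot\mathrm{Rel}(g)$. ∎

**Proposition 2.** (Elimination) *Let $g_1,\dots,g_m\in\Omega$ be Nilsson, and let $F\subset\Omega$ be the $R_t$-module generated by finitely many algebraic elements $f_i$. There are an ambient module $\Omega'$ of level $t$ and Nilsson elements $g_j'\in\Omega'$, with $g'_j$ algebraic whenever $g_j$ is, such that for all $b\in R_t^m$*
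$$\sum b_jg_j\in F\iff\sum b_jg_j'=0 .$$

*Proof.* Put $K=\{b\in R_t^m:\sum b_jg_j\in F\}$ and $Q=R_t^m/K$. A *test* is an $R_t$-linear map from $Q$ to an ambient module which sends the $j$-th basis vector to a Nilsson element, algebraic if $g_j$ is. Direct sums of tests are tests. We need an injective test, and it suffices to prove the following.

*Claim. If the class of $a\in R_t^m$ in $Q$ has prime annihilator $\mathfrak p$, then there is a test $\tau$ such that $\tau(a)$ has annihilator $\mathfrak p$.*

Indeed, choose a test $\tau_0$ which minimizes
$$\sum_{\mathfrak p\in\mathrm{Ass}\,Q}\mathrm{rank}_{R_t/\mathfrak p}\,\{b\in\ker\tau_0:\ \mathfrak pb=0\}.$$
If $\ker\tau_0\neq0$, it contains an element with prime annihilator. For the test $\tau$ given by the Claim, $\tau_0\oplus\tau$ has a smaller sum, a contradiction.

To prove the Claim, construct $\mathcal H$ for the $g_j$ and $f_i$ together. Let $\mathcal F\subset\mathcal H$ be generated by the sections $F_i$ corresponding to the $f_i$. Let $\mathcal K$ be the kernel of the map $\mathcal O_B^m\to\mathcal H/\mathcal F$ defined by the $G_j$. Then $\mathcal K_0=K$.

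Choose a ball $B'\subset B$ around $0$ on which $a$ is holomorphic and on which finitely many generators $b^\nu$ of $K$ are sections of $\mathcal K$. The set $Y^*=\{y\in B':a\notin\mathcal K_y\}$ is analytic, and its germ at $0$ is the zero set of $\mathfrak p$. Let $Y$ be its irreducible component through $0$.

*Step 1: Detection by jets.* Let $y\in Y$. By Krull's theorem, $\sum a_jG_j\notin\mathcal F_y+\mathfrak m_y^k\mathcal H_y$ for some $k$. The kernels of the maps from $\widehat{\mathcal H}_y$ to the terms of (1) decrease and have zero intersection. By Chevalley's lemma, one of them lies in $\mathfrak m_y^k\widehat{\mathcal H}_y$. The corresponding term of (1) has finite dimension, so its elements are detected by finitely many jets.

Hence there are a tuple $q=(q_1,\dots,q_h)$ of points of $U$ above $y$ and an integer $d$ such that
$$j^d_q\Big(\sum a_jG_j\Big)\notin j^d_q(\mathcal F_y),\tag{2}$$
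where $j_q^d$ collects the $d$-jets at these points.

*Step 2: Algebraic families of jets.* Cover $U$ by countably many charts given by rational functions, and represent jets by the derivatives of coordinates. Fix $d$ and $h$ charts. Consider the tuples $q$ in the product of these charts whose entries have a common image $\pi(q)\in B'$.

The space $j_q^d(\mathcal F_{\pi(q)})$ is spanned by the jets of a fixed finite set of sections $x^\alpha F_i$. By (N3), these jets are algebraic functions of $q$. Stratifying by rank, we cover the set of tuples by countably many connected pieces $Z$ with two properties:

- $Z$ is an open subset, in the usual topology, of a smooth locally closed algebraic subvariety;
- on $Z$, the space $j_q^d(\mathcal F_{\pi(q)})$ is cut out by finitely many linear forms $\lambda(q)$ with holomorphic algebraic coefficients.

Each pair $(Z,\lambda)$ defines an operator with values in functions on $Z$,
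$$L(b)=\lambda\Big(j^d\sum b_jG_j\Big)=\sum_{j,\beta}c_{j\beta}\cdot(\partial^\beta b_j)\circ\pi .$$
By (N1)–(N3), the $c_{j\beta}$ are Nilsson, and they are algebraic if $g_j$ is. The operator $L$ kills all local sections of $\mathcal K$.

Altogether there are countably many pairs $(Z,\lambda)$. By (2), the sets $\pi(\{L(a)\ne0\})$ cover $Y$. Choose a pair for which the intersection of this set with $Y$ lies in no proper analytic subset of $Y$. Then
$$L(a)\ne0,\qquad L(x^\alpha b^\nu)=0\quad\text{for all }\alpha,\nu.\tag{3}$$
The points where $L(a)\neq0$ are dense in $Z$ and map to $Y^*$. So $\pi(Z)\subset Y^*$.

*Step 3: Return to the origin.* The Zariski closure of $Z$ is proper over $\mathbb C^t$. Let $X'$ be a resolution of it, with induced map $\pi':X'\to\mathbb C^t$. We choose it so that a simple normal crossings divisor $D'$ contains the exceptional locus and the singularities of the $c_{j\beta}$. Let $U'$ be the component of $\pi'^{-1}(B')$ which contains the part of $Z$ outside $D'$.

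By Remmert's theorem, $\pi'(U')$ is an irreducible analytic subset of $B'$. It contains $\pi(Z)$, hence $Y$. By the identity theorem it lies in $Y^*$. Thus $\pi'(U')=Y$, and we may choose $p'\in U'$ above $0$.

Continue the vector $(c_{j\beta})$ inside $U'\setminus D'$ to a chart centred at $p'$ and given by rational functions. Each branch defines an operator satisfying (3). By (N3), the vectors $u^{-\Gamma}w$, for $w$ in the span of these branches, are holomorphic at $p'$. They are linear combinations of the branches with function coefficients, and conversely. So one of them, say $(c'_{j\beta})$, defines an operator $L'$ which satisfies (3). Its entries are Nilsson, and they are algebraic if $g_j$ is.

*Step 4: The test.* Take $l$ larger than all entries of the occurring $\beta$, and put $\omega=(l-1,\dots,l-1)$. In $\mathcal O_{X',p'}\otimes\Lambda$ define
$$\tau(b)=\sum_j b_j(\pi'+\varepsilon)\cdot\sum_\beta\beta!\,c'_{j\beta}\,\varepsilon^{\omega-\beta}.$$
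The coefficient of $\varepsilon^\omega$ in $\tau(b)$ is $L'(b)$. So $\tau(a)\ne0$.

By (3), this coefficient vanishes in $(\pi'+\varepsilon)^\alpha\tau(b^\nu)$ for all $\alpha$. The elements $(\pi'+\varepsilon)^\alpha$ span $\mathcal O_{X',p'}\otimes\Lambda$ over $\mathcal O_{X',p'}$. Hence $\tau(b^\nu)=0$, and $\tau$ is a test.

Finally, let $\phi\in R_t\setminus\mathfrak p$. The map $\pi':U'\to Y$ has generic rank $\dim Y$, so $\phi\circ\pi'\neq0$ in $\mathcal O_{X',p'}$. Then $\phi(\pi'+\varepsilon)$ is not a zero divisor, and $\phi\cdot\tau(a)\neq0$. This proves the Claim. ∎

*Proof of Theorem 1.* Fix $s$. By induction on $t\ge s$, we prove the assertion for Nilsson generators in any ambient module of level $t$, with scopes between $s$ and $t$, where those of scope $>s$ are algebraic. The theorem is the case $t=n$, $\Omega=R_n^r$. The case $t=s$ follows from Proposition 1 by truncating the formal coefficients of the relations.

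Let $t>s$. Write $f$ for the list of generators of scope $t$ and $g$ for the list of the others, so that $e=\widehat a\cdot g+\widehat b\cdot f$. Proposition 1 gives vectors $a^0,b^0$ over $R_t$ with
$$e=a^0\cdot g+b^0\cdot f,\qquad(\widehat a-a^0,\widehat b-b^0)\in\widehat R_t\cdot\mathrm{Rel}(g,f).$$
Take $K$ and $g'$ from Proposition 2, with $F$ generated by $f$. Then $\widehat a-a^0\in\widehat R_tK$, so $\widehat a\cdot g'=a^0\cdot g'$ belongs to $\Omega'$.

Apply the induction hypothesis to $\Omega'$, viewed at level $t-1$. For any $c'\ge c$ it yields a convergent $a$ which respects the scopes and satisfies $a\equiv\widehat a\bmod\mathfrak m^{c'}$ and $a\cdot g'=a^0\cdot g'$. Then $a-a^0\in K$, so $e=a\cdot g+b\cdot f$ for some $b$ over $R_t$.

For large $c'$, the Artin–Rees lemma gives $\widehat a-a\in\mathfrak m^c\widehat R_tK$. The vector $(\widehat a-a,\widehat b-b)$ lies in the completion of the middle term of the exact sequence
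$$0\to\mathrm{Rel}(f)\to\mathrm{Rel}(g,f)\to K\to0 .$$
Hence $\widehat b-b$ is congruent modulo $\mathfrak m^c$ to an element of $\mathrm{Rel}(f)$. Adding this element to $b$ finishes the proof. ∎

## Analysis of the examples of Gabrielov's type

Let $z=(z_1,\dots,z_N)$, and let $g=(g_1,\dots,g_m)\in\mathbb C\{z\}^m$ have entries which are linearly independent over $\mathbb C[z]$. For $p\in\mathbb C[z]^m$, let $\|p\|$ be the largest modulus of a coefficient. Let $|\cdot|_r$ be the supremum on the polydisc of small radius $r$, and put
$$\sigma_d=\min\{\,|p\cdot g|_r:\ \deg p\le d,\ \|p\|=1\}>0 .$$
We call $g$ *Liouville* if $\liminf\sigma_d^{1/d}=0$.

On compact sets, $p\cdot g$ and its continuations grow at most exponentially in $d$. By $(*)$, a sequence of such functions which is superexponentially small on one ball is so on every ball to which $g$ is continued. In particular, the definition does not depend on $r$.

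**Theorem 2.** (Criterion for Gabrielov's phenomenon) *Let $P,Q_1,\dots,Q_N$ be a regular sequence in the maximal ideal of $\mathbb C\{x\}=R_n$. The echelon*
$$I=\sum_{j=1}^m\mathbb C\{x\}\cdot g_j+\sum_{i=1}^N\mathbb C\{x,z\}\cdot(Pz_i-Q_i)$$
*is closed if and only if $g$ is not Liouville.*

*Remarks.* (a) For $N=1$, the hypothesis says that $P$ and $Q$ are coprime and vanish at $0$. The answer does not depend on them.

(b) A counterexample remains one if the $g_j$ are multiplied by nonzero elements of $\mathbb C\{x\}$: multiply the series $e$ below by their product. This accounts for the factor $x$ in Gabrielov's example.

*Proof.* Complete $P,Q$ to a system of parameters $P,Q,v$. Then $\mathbb C\{x\}$ is finite and free over $\mathbb C\{P,Q,v\}$. The same basis serves after adjoining $z$ and after completion. It splits $I$ and $\widehat I$ into copies of the corresponding echelons over $\mathbb C\{P,Q,v\}$. So we may assume $x=(y,w,v)$, $P=y$ and $Q_i=w_i$.

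Reducing modulo the $yz_i-w_i$ means substituting $w=yz$. A formal vector $\widehat a(y,w,v)$ becomes $\sum y^dv^\beta p_{d\beta}(z)$, where the $p_{d\beta}$ are polynomial vectors of degree $\le d$ with the same coefficients as $\widehat a$. Thus
$$\widehat a\cdot g\equiv\sum_{d,\beta} y^dv^\beta\,(p_{d\beta}\cdot g).$$
By linear independence, this series determines $\widehat a$. So $I$ is closed if and only if the convergence of this series forces that of $\widehat a$.

If the series converges, then $|p_{d\beta}\cdot g|_r\le A^{d+|\beta|+1}$ for some $r$ and $A$. Hence $\|p_{d\beta}\|\le A^{d+|\beta|+1}/\sigma_d$, and $\widehat a$ converges if $g$ is not Liouville.

If $g$ is Liouville, let $p_d$ realize $\sigma_d$. Then $\widehat a=\sum_d\sigma_d^{-1}y^dp_d(w/y)$ diverges, whereas $e=\sum_d\sigma_d^{-1}y^d\,(p_d\cdot g)$ converges. ∎

**Theorem 3.** (Monodromy criterion) *Assume that $g$ continues along all paths in $X^\circ=\{\delta\ne0\}\subset\mathbb C^N$, for a nonzero polynomial $\delta$. Then $g$ is Liouville if and only if $\phi\cdot g=0$ for some nonzero vector $\phi$ of single-valued holomorphic functions on $X^\circ$.*

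*Remarks.* (a) The hypothesis holds for all D-finite series.

(b) Let $g_0$ be a non-rational series in one variable which continues along all paths avoiding a finite set. Then $(1,g_0)$ gives a counterexample exactly when $g_0$ is single-valued. In particular, every transcendental entire function does, which proves the assertion sketched in the Outlook of [ACHK].

(c) Decay of the coefficients is not needed. The series $\exp(1/(1-z))$ has unbounded coefficients and gives a counterexample. On the other hand, $\sqrt{1+z}\,e^z$ gives none.

*Proof.* Suppose $\phi\cdot g=0$. The map $z\mapsto(z,1/\delta)$ embeds $X^\circ$ as a closed submanifold of $\mathbb C^{N+1}$. By Cartan's Theorem B, $\phi=\Psi(z,1/\delta)$ with $\Psi$ entire. Let $\Psi_k$ be its Taylor polynomial of degree $k$. Then $p_k=\delta^k\Psi_k(z,1/\delta)$ is a polynomial vector of degree $O(k)$.

On a small closed ball in $X^\circ$ near $0$ we have $\sup|p_k-\delta^k\phi|^{1/k}\to0$. So $\sup|p_k\cdot g|^{1/k}\to0$ there, while $\|p_k\|\ge A^{-k}$ for some $A$ and all large $k$. Hence $g$ is Liouville.

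Conversely, let $g$ be Liouville. Choose $p_d$ of norm $1$ and degree $\le d$ such that $p_d\cdot g$ is superexponentially small along a subsequence. The same then holds for every branch of $g$. If $m$ branches had nonzero determinant, Cramer's rule would make $p_d$ superexponentially small on some ball. This is impossible, since the supremum of $|p_d|$ on a fixed ball is at least $A^{-d-1}$.

So the branches have rank less than $m$. The vectors annihilating all of them form a nonzero coherent subsheaf of $\mathcal O^m$ on the Stein manifold $X^\circ$. Cartan's Theorem A provides a nonzero global section $\phi$. ∎

**Theorem 4.** (Sharpness of Theorem 1) *Let $g_0\in\mathbb C\{z\}$.*

*(a) If $g_0$ has finite determination but is not Nilsson, there are Nilsson series $g_1,\dots,g_m$ such that the following echelon is not closed:*
$$\sum_{j=0}^m\mathbb C\{y,w\}\cdot g_j+\sum_i\mathbb C\{y,w,z\}\cdot(yz_i-w_i).$$

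*(b) If $g_0$ is transcendental and $v$ is one further variable, the following echelon is not closed:*
$$\mathbb C\{y,w,v\}\cdot1+\sum_i\mathbb C\{y,w,v,z\}\cdot(yz_i-w_i)+\mathbb C\{y,w,v,z\}\cdot(yg_0-v).$$

*Remark.* Part (b) is a case of the theorem of Eakin and Harris [EH]. We include it for completeness.

*Proof.* (a) Let $W$ be spanned by the branches of $g_0$ on $X^\circ=\{\delta\ne0\}$. By Deligne's existence theorem [De, II.5.9], $W^*\otimes\mathcal O$ comes from an algebraic bundle with regular connection. After shrinking $X^\circ$, it has an algebraic frame $\xi_1,\dots,\xi_m$.

The functions $g_j=\langle\xi_j,g_0\rangle$ have finite determination and moderate growth, and they are single-valued near $0$. After multiplying the frame by a power of $\delta$, they are holomorphic at $0$. They are linearly independent over $\mathbb C[z]$, because a section which vanishes on $g_0$ vanishes on $W$. Since $g_0$ is not Nilsson, $g_0,\dots,g_m$ are still independent.

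Now write the tautological section of $W^*\otimes\mathcal O$, which sends each branch to itself, as $\sum\phi_j\xi_j$. The $\phi_j$ are holomorphic on $X^\circ$, and $g_0=\sum\phi_jg_j$. Theorems 3 and 2 apply.

(b) By counting coefficients, there are polynomials $p_d(z,v)$ of norm $1$ and degree $\le d$ such that $\operatorname{ord}\,p_d(z,g_0)/d\to\infty$. The numbers $\sigma'_d=|p_d(z,g_0)|_r$ are positive, and $(\sigma'_d)^{1/d}\to0$ by Schwarz's lemma. So $\sum y^dp_d(w/y,v/y)/\sigma'_d$ diverges, but it becomes convergent under the substitution $w=yz$, $v=yg_0$. This substitution is injective on formal series, since $g_0$ is transcendental. ∎

We now compare the criterion with the standard basis computation of [ACHK]. Let $g_0$ be a non-rational convergent series in one variable, and let
$$I=\mathbb C\{x,y\}\cdot 1+\mathbb C\{x,y\}\cdot g_0+\mathbb C\{x,y,z\}\cdot(yz-x).$$
Among the series $a+bg_0$ with $\deg a,\deg b\le d$ and $\|(a,b)\|=1$, let $\rho_d=a_d+b_dg_0$ have maximal order. This order is at least $2d+1$.

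Modulo $yz-x$, the part of $I$ of degree $d$ in $x,y$ consists of the series $y^d(a+bg_0)$ with $\deg a,\deg b\le d$. Suppose that all the orders equal $2d+1$, as they do for $e^z$. Then $1$, $yz-x$ and the series $x^dz^{-d}\rho_d$ form an echelon standard basis for the lexicographic order used in [ACHK].

**Proposition 3.** (Standard basis criterion) *For any non-rational $g_0$, the echelon $I$ is closed if and only if $\liminf|\rho_d|_r^{1/d}>0$.*

*Proof.* We have $\sigma_d\le|\rho_d|_r$, which gives one implication by Theorem 2. Conversely, assume $\sigma_d^{1/d}\to0$ along a subsequence, and let $\rho=a+bg_0$ realize $\sigma_d$. Then $\|b\|\ge A^{-d}$ for large $d$ in the subsequence, since otherwise $a$ would be small as well.

The polynomial $b_d\rho-b\rho_d=ab_d-a_db$ has degree $\le2d$. So $b\rho_d$ is the part of $b_d\rho$ of degree $>2d$, and $|b\rho_d|_r\le A_1^{d}\sigma_d$ by Cauchy's estimates. By Cartan's minimum modulus lemma, $|b|\ge A_2^{-d}$ on some circle around $0$ of radius between $r/2$ and $r$. Hence $|\rho_d|_{r/2}\le (A_1A_2)^d\sigma_d$, and $(*)$ concludes. ∎

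The norm of $\rho_d$ cannot be replaced here by its initial coefficient. Adapting Stahl's examples of spurious Padé poles [St], take
$$g_0=\frac{1-z\cos\alpha}{S},\qquad S=\sqrt{1-z^2},\qquad \alpha/\pi\in\mathbb R\setminus\mathbb Q .$$
We have $(1-S)^d=z^dT_d(1/z)-B_dS$, where $T_d$ is the Chebyshev polynomial and $B_d$ is a polynomial of degree $<d$. With $c_d=\cos d\alpha=T_d(\cos\alpha)$, it follows that
$$\frac{c_{d+1}\,z(1-S)^d-c_d\,(1-S)^{d+1}}{S}=2^{-d}c_{d+1}z^{2d+1}+\cdots$$
has the form $a+bg_0$ with $\deg a,\deg b\le d$ and $b(0)=-2^dc_d$.

These series, their products with $z$, and $1$ realize all orders $0,\dots,2d+1$ in a space of dimension $2d+2$. So the displayed series is proportional to $\rho_d$, and the initial coefficient of $\rho_d$ has modulus at most $4^{-d}|c_{d+1}/c_d|$. By Baire's theorem, $\alpha$ can be chosen so that this falls below any prescribed positive sequence infinitely often. Yet $g_0$ is algebraic, and $I$ is closed by Theorem 1.

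## Outlook

We do not obtain a criterion for each individual finitary echelon. It is natural to expect that, for D-finite generators depending on all variables, failure always comes from a single-valued relation as in Theorem 3. This is false.

Give $1$ and $g_0=e^z/\sqrt{1-xz}$ the scope $x,y$, and give $h=y(1-xz)-x$ the scope $x,y,z$. On $h=0$ we have
$$g_0=\sqrt{y/x}\;e^{1/x-1/y}.$$
This function is two-valued near the origin of the $(x,y)$-plane, so $1$ and $g_0$ have no single-valued relation.

Let $\widehat u(x)$ be the formal solution of $x^2\widehat u'+(1+x/2)\widehat u=1$. Its coefficients satisfy $u_0=1$ and $u_{k+1}=-(k+\tfrac12)u_k$, so it diverges. Substitute $y=x/(1-xz)$. Then $\partial_zy=y^2$ and $\partial_zg_0=(1+y/2)g_0$. Comparing $z$-derivatives and values at $z=0$ gives
$$\widehat u(y)\,g_0-\widehat u(x)=\int_0^z g_0(x,\zeta)\,d\zeta ,$$
and the right hand side converges.

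Suppose that it equals $a+bg_0$ with convergent $a(x,y)$ and $b(x,y)$. Then $(\widehat u(y)-b)g_0=\widehat u(x)+a$. After the substitution, both $\widehat u(y)-b$ and $\widehat u(x)+a$ lie in $\mathbb C[z][[x]]$. As $g_0(0,z)=e^z$ is not rational, the terms of lowest order in $x$ show that both vanish. Setting $z=0$ gives $\widehat u(x)=b(x,x)$, a contradiction.

So this echelon is not closed. We expect that a criterion for all D-finite generators must involve Stokes data as well as monodromy, and we leave this open.
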